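# Strategy-proof and Envy-free Allocation with Bounded Subsidies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the allocation of $m$ indivisible items among $n$ agents with additive valuations, when money may be paid out to remove envy. If no item is worth more than one dollar and valuations are known, one dollar per agent is enough. If valuations are private, the known strategy-proof and envy-free mechanisms pay subsidies that grow linearly with $m$. We ask whether a subsidy independent of the number of items is compatible with truthful reporting.

We show that it is, provided that the mechanism may randomize. We construct a mechanism that is strategy-proof in expectation and whose every realized outcome allocates all items, is exactly envy-free, and pays each agent at most $20n^4$. The items may be goods, chores, or a mixture of the two. Our mechanism maximizes welfare over a fixed set of lotteries, and we prove that every envy-free mechanism of this kind must sometimes pay $\Omega(\sqrt n)$. Within this class, the optimal worst-case subsidy is therefore polynomial in $n$.

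## 1 Introduction

Indivisible items often cannot be divided without envy, and a common remedy is to compensate the less fortunate agents with money. Employers pay extra for unpopular shifts, and the cash in an estate is used to even out the division of its other contents. Since the money has to come from somewhere, one would like to use little of it. Since preferences are private, one would also like agents to have no reason to exaggerate their need for compensation.

The first concern is well understood. Halpern and Shah (2019) introduced the model in which valuations are additive and no item is worth more than one dollar. Brustle et al. (2020) proved that one dollar per agent always suffices for envy-freeness, and Lu, Mackenzie and Suzuki (2026) extended this to mixtures of goods and chores. These bounds do not depend on the number $m$ of items, but they take the valuations as given.

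The known strategy-proof mechanisms are much more expensive. Goko et al. (2021) asked how much money is needed to obtain truthfulness and envy-freeness together. They showed that the Vickrey–Clarke–Groves (VCG) mechanism achieves both with $m$ dollars per agent, and that $m$ dollars are necessary if welfare must be maximized. Without that requirement, one can limit each agent to $\lceil m/n\rceil$ goods. VCG remains envy-free under equal capacities (Cohen et al., 2010), so the subsidy falls to $\lceil m/n\rceil$. To our knowledge, no bound sublinear in $m$ was known, even for randomized mechanisms.

Randomization does not offer an immediate way out. Giving each item to each agent with probability $1/n$ is strategy-proof, and Bu and Tao (2024) implement these probabilities with allocations that are envy-free up to $O(\sqrt n)$ goods. However, money cannot always remove a small amount of envy. A single item, for example, must go to an agent who values it most, whatever subsidies are paid. A mechanism must therefore respond to arbitrarily small differences between reports, while the payments that support this response must not accumulate over the items. This leads to our question: can a strategy-proof mechanism allocate all items without envy, using a subsidy that does not grow with their number?

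### 1.1 Our Contributions

Our main result, Theorem 2, answers this question positively. The mechanism pays each agent at most $20n^4$, for any number of goods and chores. Strategy-proofness holds in expectation over the mechanism's own randomness. Envy-freeness, completeness and the subsidy bound hold in every realization.

Before giving the construction, we show in Section 3 that some polynomial dependence on $n$ is unavoidable for mechanisms of the VCG type. An envy-free mechanism that maximizes welfare over a fixed set of lotteries needs a subsidy of $\Omega(\sqrt n)$.

Our mechanism solves $n$ auxiliary markets. In each of them, one agent holds almost all items and every other agent has a fixed quota. Section 4.1 averages these markets and defines bounded Groves payments. The main difficulty is to realize these expected allocations and payments through envy-free outcomes. For this purpose, we compute the pivot terms with slightly larger quotas than those used for the allocation. In Sections 4.2 and 4.3, this lets us split each agent's utility into a guaranteed amount and bonuses attached to individual items, leaving a margin in every envy constraint. The margin is proportional to the range of the constraint's coefficients. It therefore absorbs the rounding error in Section 4.4, however close the two valuations are.

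### 1.2 Other Related Work

Leonard (1983) showed that VCG is envy-free for unit-demand agents, and Pápai (2003) did so for superadditive valuations. The equal-capacity theorem of Cohen et al. (2010) is the closest precursor of our analysis. Like them, we compare optimal allocations along paths and cycles of reassigned items. Feldman and Lai (2012) showed that welfare maximization, truthfulness and envy-freeness can be incompatible for non-additive valuations. For matroid rank valuations, Goko et al. (2021) obtain all three with one dollar per agent, if items may be discarded.

Without incentive constraints, Caragiannis and Ioannidis (2020) study the computation of minimum subsidies, and Dupré la Tour and Suzuki (2026) bound subsidies for non-additive valuations. Panchapakesan and Vaish (2026) combine subsidies with ex-ante fairness. Without money, truthfulness in expectation has been combined with ex-post maximin share guarantees by Babaioff, Feige and Manaker Morag (2026) and by Ma, Tao and Wang (2026).

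We rely on several standard techniques. Applying VCG to a set of lotteries is due to Lavi and Swamy (2011) and Dobzinski and Dughmi (2009). The exchange properties of optimal assignments go back to Shapley (1962) and are instances of M-concavity (Murota, 2003). Our rounding step is a mean-preserving form of the method of Beck and Fiala (1981); see Bansal (2019) for a general treatment. We prove the versions that we use.

## 2 Preliminaries

### 2.1 Model and Notation

Let $N=\{1,\dots,n\}$ be a set of $n\ge2$ agents and $O$ a set of $m$ items. Agent $i$ has a value $v_i(g)\in[-1,1]$ for each item $g$, and values a bundle $S$ at $v_i(S)=\sum_{g\in S}v_i(g)$. We speak of *goods* when all values lie in $[0,1]$.

An *allocation* $A=(A_i)_{i\in N}$ is a partition of $O$, so no item may be discarded. An *outcome* $(A,p)$ consists of an allocation and subsidies $p\in\mathbb R_{\ge0}^N$. It gives agent $i$ the utility $v_i(A_i)+p_i$.

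A *mechanism* maps each reported profile $v=(v_i)_{i\in N}$ to a lottery over outcomes. The *marginals* of a lottery are the probabilities $x_{ig}=\Pr[g\in A_i]$. They form a *fractional allocation*, that is, a nonnegative matrix with $\sum_i x_{ig}=1$ for every $g$.

### 2.2 Properties of Mechanisms

**Incentives.** A mechanism is *strategy-proof* if, for all reports of the other agents, reporting truthfully maximizes each agent's expected utility. This property is also called truthfulness in expectation. It depends only on the marginals and the expected subsidies.

**Fairness.** An outcome is *envy-free* if $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ for all $i,j\in N$. A mechanism is *envy-free* if every outcome it can produce is envy-free for the reported profile.

**Subsidy.** A mechanism has *subsidy at most $B$* if $p_i\le B$ for every agent $i$ in every outcome it can produce.

**Maximality in range.** A mechanism is *maximal in distributional range* if there is a compact set $\mathcal R$ of fractional allocations, independent of the reports, such that its marginals at each profile $v$ maximize $\sum_i v_i\cdot x_i$ over $\mathcal R$. VCG has this property, with or without capacities.

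## 3 An Impossibility Result

In this section we show that maximizing welfare over a fixed range cannot recover the one-dollar guarantee, or any constant guarantee.

**Theorem 1.** *Let $n\ge200$ and $m\ge n^2$. If an envy-free mechanism for goods is maximal in distributional range and has subsidy at most $B$, then $B\ge\sqrt{\lfloor n/200\rfloor}/1152$.*

The reason is that such a mechanism ignores any component of value that all agents share. To keep subsidies small, it must stay close to equal division. Envy-freeness then forces a typical agent to value the bundles almost equally, which the next lemma rules out. The lemma is an average-case form of the multicolor discrepancy bound of Manurangsi and Meka (2025), and uses their device of replicating items. Its proof is in Appendix A.

**Lemma 1.** *Let $n\ge200$, $m\ge n^2$ and $k=\lfloor n/200\rfloor$. There is a profile $u$ with values in $\{0,1\}$ such that every allocation $A$ satisfies*
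$$\sum_{i,j\in N}\Big|u_i(A_j)-\frac{u_i(O)}n\Big|\ \ge\ \frac{n^2\sqrt k}{192}.$$

*Proof of Theorem 1.* The function $u\mapsto\max_{x\in\mathcal R}\sum_i u_i\cdot x_i$ is convex, and each maximizer is a subgradient. Hence the maximizer is unique for a dense set of profiles. Fix such a profile $u$, with maximizer $x$.

For $w\in[0,1]^O$ and $\varepsilon\in(0,1)$, consider the profile in which each agent $a$ reports $(1-\varepsilon)w+\varepsilon u_a$. The common part $w$ contributes the same welfare to every fractional allocation, so the marginals at this profile are again $x$. Envy-freeness and the subsidy bound give
$$\big((1-\varepsilon)w+\varepsilon u_j\big)\cdot(x_i-x_j)\le B .$$
Taking $w=u_i$ and letting $\varepsilon\to0$, we obtain $u_i\cdot(x_i-x_j)\le B$.

Now let $A$ be the random allocation at the profile $u$, and put $\xi_{ij}=u_i(A_j)-u_i(A_i)$. We have just shown that $\mathbb E\,\xi_{ij}\ge-B$, and envy-freeness gives $\xi_{ij}\le B$ in every realization. Thus $\mathbb E|\xi_{ij}|\le3B$, and some allocation satisfies $\sum_{i,j}|\xi_{ij}|\le3Bn^2$. Since $u_i(A_j)-u_i(O)/n=\xi_{ij}-\frac1n\sum_h\xi_{ih}$, this allocation also satisfies
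$$\sum_{i,j}\Big|u_i(A_j)-\frac{u_i(O)}n\Big|\le6Bn^2 .$$
There are finitely many allocations, so by continuity such an allocation exists for every profile $u$ of goods. Lemma 1 now gives $6B\ge\sqrt k/192$. ∎

## 4 The Quota Mechanism

Theorem 1 leaves room for a subsidy that depends on the number of agents alone. We now construct a mechanism that achieves this.

**Theorem 2.** *For all $n\ge2$ and all $m$, there is a strategy-proof and envy-free mechanism with subsidy at most $20n^4$. It is maximal in distributional range, and for rational reports its outcome can be sampled in expected polynomial time.*

Throughout this section, we use the parameters
$$r=2n^2,\qquad K=(n^2+1)r,\qquad L=K-r,\qquad J=K-(n-1)r,\qquad T=m+2K .$$
They satisfy $r\le J\le L<K$. We add $nK$ dummy items, whose value is fixed at zero for every agent, and call the enlarged set $\bar O$. The dummies are deleted from the final allocation.

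### 4.1 Marginals and Incentives

A *quota vector* is a vector $c\in\mathbb Z_{\ge0}^N$ whose coordinates sum to $|\bar O|$. Let $W(c)$ be the largest welfare $\sum_a v_a(X_a)$ of an allocation $X$ of $\bar O$ with $|X_a|=c_a$ for all $a$. An allocation that attains it is *optimal for $c$*. Moving one unit of quota between two agents changes $W$ by at most $2$, since it can be accommodated by reassigning one item.

For an agent $\ell$, let $c^\ell(q)$ be the quota vector that gives $q$ to every agent other than $\ell$ and the remainder to $\ell$. In *market $\ell$*, we fix an allocation $Y^\ell$ that is optimal for $c^\ell(L)$. Thus $|Y^\ell_\ell|=T-J$. We also put
$$V^\ell=W\big(c^\ell(K)\big),\qquad V^\ell_{-j}=W\big(c^\ell(K)-Ke_j+Ke_\ell\big)\quad(j\ne\ell),$$
where $e_j$ is the $j$th unit vector. Agent $j$ has quota zero in $V^\ell_{-j}$, so this number does not depend on her report. Finally, define
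$$x_{jg}=\frac1n\big|\{\ell:g\in Y^\ell_j\}\big|,\qquad s_j=\frac1n\Big(\sum_{\ell}\sum_{a\ne j}v_a(Y^\ell_a)-\sum_{\ell\ne j}V^\ell_{-j}\Big).$$

**Proposition 1.** *Any mechanism with marginals $x$ and expected subsidies $4K+s_j$ is strategy-proof and maximal in distributional range. Moreover, $|s_j|\le4L$ for every $j$.*

*Proof.* Fix the reports of the agents other than $j$. Up to a term that she cannot influence, her expected utility is $\frac1n\sum_\ell\sum_a v_a(Y^\ell_a)$, evaluated with her true valuation. The quotas do not depend on the reports, so a truthful report maximizes the welfare in each of the $n$ markets. For the range $\mathcal R$, take all averages of $n$ allocations with quotas $c^1(L),\dots,c^n(L)$, restricted to $O$.

For the last claim, write
$$ns_j=\sum_{a\ne j}v_a(Y^j_a)+\sum_{\ell\ne j}\Big(W\big(c^\ell(L)\big)-V^\ell_{-j}-v_j(Y^\ell_j)\Big).$$
The first sum has absolute value at most $(n-1)L$. The quota vector defining $V^\ell_{-j}$ arises from $c^\ell(L)$ by distributing the $L$ units of agent $j$ among the others. Hence each term of the second sum has absolute value at most $2L+L$. ∎

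It remains to realize these marginals and expected subsidies by envy-free outcomes. From now on, we fix the reported profile.

### 4.2 Marginal Values of Quota

Call $b\in\mathbb Z_{\ge0}^N$ a *short vector* if its coordinates sum to $|\bar O|-1$. For such a vector, let
$$D_{ji}(b)=W(b+e_j)-W(b+e_i)$$
be the gain from giving the last unit of quota to $j$ rather than to $i$. Note that $D_{ji}=-D_{ij}$ and $D_{ji}=D_{jh}+D_{hi}$. The following exchange properties are proved in Appendix B.

**Lemma 2.** *Let $b$ be a short vector.*

1. *Monotonicity: For $i\ne j$, the value $D_{ji}(b)$ does not increase when a unit of $b$ is moved to $j$, or when a unit is moved away from $i$.*
2. *Nesting: Suppose that $X$ is optimal for $c$, and that $b_a\ge c_a$ for all $a\ne j$. Then $X_j$ contains at least $b_j+1$ items $g$ that satisfy $v_j(g)-v_i(g)\ge D_{ji}(b)$ for all $i$ simultaneously.*
3. *Nonnegativity: If $b_\ell\ge m$, then $D_{j\ell}(b)\ge0$ for all $j$.*

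For $j\ne\ell$ and an integer $0\le t<T$, let $b^{\ell,j}(t)$ be the short vector that gives $t$ to $j$, gives $T-1-t$ to $\ell$, and gives $K$ to everyone else. Define
$$\tau^\ell_j(t)=D_{j\ell}\big(b^{\ell,j}(t)\big),\qquad \tau^\ell_\ell(t)=0 .$$
By Lemma 2, $\tau^\ell_j(t)$ is nonincreasing in $t$ and lies in $[0,2]$ for $t<K$. Moving quota one unit at a time gives, for $\ell\ne j$ and $i\ne j$,
$$V^\ell-V^\ell_{-j}=\sum_{t=0}^{K-1}\tau^\ell_j(t),\qquad V^j-V^i=\sum_{t=K}^{T-K-1}\tau^i_j(t).\tag{1}$$

We measure how much agent $j$ outbids agent $i\ne j$ by two numbers. Let $\hat b^{ji}$ be the short vector that gives $r$ to $j$, gives $L$ to each agent outside $\{i,j\}$, and gives the remainder to $i$. Put
$$d_{ji}=D_{ji}(\hat b^{ji}),\qquad \lambda_{ji}=\tau^i_j(J).$$

**Lemma 3.** *Let $i\ne j$, and let $b$ be a short vector.*

1. *If $b_j\ge r$ and $b_a\ge L$ for all $a\notin\{i,j\}$, then $D_{ji}(b)\le d_{ji}$. In particular, $0\le\lambda_{ji}\le d_{ji}$.*
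2. *If $b_j\ge J$ and $b_a\ge K$ for all $a\notin\{i,j\}$, then $D_{ji}(b)\le\lambda_{ji}$.*
3. *If $b_a\ge L$ for all $a\ne i$, then $D_{ji}(b)\le\lambda_{ji}$.*
4. *For every $\ell$ and every $g\in Y^\ell_j$, we have $v_j(g)-v_i(g)\ge-\lambda_{ij}$.*

*Proof.* In the first two parts, $b$ arises from $\hat b^{ji}$ and from $b^{i,j}(J)$, respectively, by moving units away from $i$. Both parts thus follow from monotonicity.

For the third part, start from $b^{i,j}(J)$ and move $r$ units to $j$ from each agent outside $\{i,j\}$. Since $J+(n-2)r=L$, every agent other than $i$ now has $L$. We then reach $b$ by moving units away from $i$.

For the last part, apply nesting to $Y^\ell$ and $b=c^\ell(L)-e_j$. It covers all items of $Y^\ell_j$, and $D_{ji}(b)=-D_{ij}(b)\ge-\lambda_{ij}$ by the third part. ∎

### 4.3 Guaranteed Utilities and Bonuses

By (1), the expected utility of a truthful agent $j$, apart from the constant $4K$, is
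$$v_j\cdot x_j+s_j=Z+\frac1n\Big(V^j+\sum_\ell\sum_{t<K}\tau^\ell_j(t)\Big),\tag{2}$$
where $Z=\frac1n\sum_\ell\big(W(c^\ell(L))-V^\ell\big)$ is the same for all agents.

We cannot simply give her this utility in every realization. Part of it may come from a few items that she values much more than another agent does. If she were paid for those items without receiving them, that agent could envy her. We therefore split each $\tau^\ell_j(t)$ into a guaranteed part and a bonus.

Fix $\ell$ and $t<K$. The *cost* of a path $a_0,a_1,\dots,a_k$ of distinct agents, where $k\ge0$, is
$$d_{a_0a_1}+\dots+d_{a_{k-1}a_k}+\tau^\ell_{a_k}(t).$$
Let $\psi^\ell_j(t)$ be the least cost of a path starting at $j$, and let $\rho^\ell_j(t)=\tau^\ell_j(t)-\psi^\ell_j(t)$. Since all terms of the cost are nonnegative,
$$0\le\psi^\ell_j(t)\le\tau^\ell_j(t),\qquad \psi^\ell_j(t)-\psi^\ell_i(t)\le d_{ji}.\tag{3}$$
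The next lemma is where we use the gap between the quotas $K$ and $L$.

**Lemma 4.** *Fix $\ell$ and $t<K$, and omit them from the notation. If $t\ge r$, then $\psi_a=\tau_a$ for all $a$. Moreover, for every $t<K$, every $j\ne\ell$ and every $i\ne j$, the vector $b=b^{\ell,j}(t)$ satisfies*
$$D_{ji}(b)-\rho_j\ \ge\ \psi_j-\psi_i-\lambda_{ij}\,\mathbf 1[t<r],\tag{4}$$
$$D_{ji}(b)-\rho_j\ \ge\ -\lambda_{ij}\qquad\text{whenever }\rho_j>0.\tag{5}$$

*Proof.* Fix $j\ne\ell$ and put $\pi_a=D_{a\ell}(b)$ for each agent $a$. Every coordinate of $b$ other than $b_j$ is at least $K$. We have $\pi_j=\tau_j$ and $\pi_\ell=\tau_\ell=0$. For any other agent $a$, the vector $b$ arises from $b^{\ell,a}(t)$ by moving $K-t$ units from $j$ to $a$. Monotonicity therefore gives $\pi_a\le\tau_a$ for all $a$. We also have
$$D_{ji}(b)-\rho_j=\psi_j-\pi_i.\tag{6}$$

*Case 1: $t\ge r$.* Lemma 3(1) gives $\tau_j-\tau_i\le\pi_j-\pi_i\le d_{ji}$. This holds for every $j\ne\ell$, and also $\tau_\ell-\tau_i\le0\le d_{\ell i}$. Hence no path is cheaper than the trivial one, and $\psi=\tau$. Now (4) follows from (6) and $\pi_i\le\tau_i$, while (5) is vacuous.

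*Case 2: $t<r$.* We first prove two inequalities:
$$\pi_h-\pi_a\le d_{ha}\qquad\text{for }h\ne j\text{ and }a\ne h,\tag{7}$$
$$\pi_i-\pi_a\le\lambda_{ij}+d_{ja}\qquad\text{for }a\ne j.\tag{8}$$

For (7), obtain $b'$ from $b$ by moving $L-t$ units from $h$ to $j$. Then $b'_h\ge K-L=r$, and all other coordinates are at least $L$. By monotonicity and Lemma 3(1),
$$\pi_h-\pi_a=D_{ha}(b)\le D_{ha}(b')\le d_{ha}.$$

Inequality (8) is trivial for $a=i$. Otherwise, obtain $b''$ from $b$ by moving $r$ units from $i$ to $j$. Then $b''_j\ge r$, and all other coordinates are at least $L$. By monotonicity and parts 3 and 1 of Lemma 3,
$$\pi_i-\pi_a=D_{ia}(b)\le D_{ia}(b'')=D_{ij}(b'')+D_{ja}(b'')\le\lambda_{ij}+d_{ja}.$$

We now bound the costs of paths. If a path starts at $h$ and has no arc leaving $j$, then (7) and $\pi\le\tau$ show that it costs at least $\pi_h$. If a path has an arc from $j$ to some $a$, then its portion from $a$ onward avoids $j$. Such a path costs at least $d_{ja}+\pi_a$, which is at least $\pi_i-\lambda_{ij}$ by (8). It follows that
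$$\psi_i\ge\pi_i-\lambda_{ij},\qquad \psi_j\ge\min\{\pi_j,\ \pi_i-\lambda_{ij}\}.$$
The first inequality and (6) give (4). If $\rho_j>0$, then $\psi_j<\pi_j$, so the second inequality and (6) give (5). ∎

We next attach the bonuses to items. Let $j\ne\ell$ and $t<J$. The vector $b^{\ell,j}(t)$ is at least $c^\ell(L)$ in every coordinate other than $j$, because $K\ge L$ and $T-1-t\ge T-J$. By nesting, at least $t+1$ items $g\in Y^\ell_j$ satisfy
$$v_j(g)-v_i(g)\ge D_{ji}\big(b^{\ell,j}(t)\big)\qquad\text{for all }i.\tag{9}$$
Choosing in increasing order of $t$, we obtain distinct items $g^\ell_j(0),\dots,g^\ell_j(J-1)$ in $Y^\ell_j$ such that $g^\ell_j(t)$ satisfies (9).

Let $S_j=\{(g,\ell):g\in Y^\ell_j\}$. These sets partition $\bar O\times N$. Define the *bonus* by $\beta(g^\ell_j(t),\ell)=\rho^\ell_j(t)$, and set $\beta=0$ on all other pairs. Thus $0\le\beta\le2$. The *guaranteed utility* of agent $j$ is
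$$Q_j=v_j\cdot x_j+s_j-\frac1n\sum_{(g,\ell)\in S_j}\beta(g,\ell)=Z+\frac1n\Big(V^j+\sum_\ell\sum_{t<K}\psi^\ell_j(t)\Big).\tag{10}$$
The second equality follows from (2), since $\rho^\ell_j(t)=0$ when $t\ge r$ or $\ell=j$.

To compare two agents $i\ne j$, define
$$f_{ji}(g,\ell)=\min\{v_j(g)-v_i(g)-\beta(g,\ell),\ d_{ji}\}\qquad\text{for }(g,\ell)\in S_j,$$
and set $f_{ji}=0$ outside $S_j$. The following proposition shows that the expected envy constraint has a margin proportional to the range of $f_{ji}$.

**Proposition 2.** *For all $i\ne j$, we have $-\lambda_{ij}\le f_{ji}\le d_{ji}$ and*
$$\sum_{g,\ell}f_{ji}(g,\ell)\ \ge\ n(Q_j-Q_i)+r\,(d_{ji}+\lambda_{ij}).$$

*Proof.* The upper bound on $f_{ji}$ holds by definition. On $S_j$, the lower bound follows from Lemma 3(4) when the bonus is zero, and from (5) and (9) when it is positive. We bound the sum one market at a time.

*Markets $\ell\ne j$.* For $t<J$, inequalities (3), (4) and (9) give
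$$f_{ji}\big(g^\ell_j(t),\ell\big)\ge\psi^\ell_j(t)-\psi^\ell_i(t)-\lambda_{ij}\,\mathbf 1[t<r].$$
Each of the other $L-J=(n-2)r$ items of $Y^\ell_j$ contributes at least $-\lambda_{ij}$. For each of the $(n-1)r$ indices $J\le t<K$, inequality (4) and Lemma 3(2) give $\psi^\ell_j(t)-\psi^\ell_i(t)\le\lambda_{ji}$. Therefore
$$\sum_g f_{ji}(g,\ell)\ \ge\ \sum_{t<K}\big(\psi^\ell_j(t)-\psi^\ell_i(t)\big)-(n-1)r(\lambda_{ij}+\lambda_{ji}).\tag{11}$$

*Market $j$.* Agent $j$ has no bonuses in this market. Number the $T-J$ items of $Y^j_j$ from $0$, in nonincreasing order of $v_j(g)-v_i(g)$.

- Nesting with $\hat b^{ji}$ shows that each of the first $r$ items contributes $d_{ji}$.
- For $r\le t<T-K$, nesting with $b^{i,j}(t)$ shows that item $t$ has $v_j(g)-v_i(g)\ge\tau^i_j(t)$. Since $\tau^i_j(t)\le d_{ji}$ by Lemma 3(1), this item contributes at least $\tau^i_j(t)$.
- Each of the remaining $(n-1)r$ items contributes at least $-\lambda_{ij}$.

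We have $\tau^i_j(t)\ge\lambda_{ji}$ for $t<J$, and $\tau^i_j(t)\ge0$ for $t<K$. Together with (1), this yields
$$\sum_g f_{ji}(g,j)\ \ge\ r\,d_{ji}+(J-r)\lambda_{ji}+V^j-V^i-(n-1)r\lambda_{ij}.\tag{12}$$
In the same market, $\psi^j_j(t)=0$ and $\psi^j_i(t)\ge0$ for all $t<K$, while $\psi^j_i(t)=\tau^j_i(t)\ge\lambda_{ij}$ for $r\le t<J$. Hence
$$0\ \ge\ \sum_{t<K}\big(\psi^j_j(t)-\psi^j_i(t)\big)+(J-r)\lambda_{ij}.\tag{13}$$

Adding (12), (13) and the $n-1$ inequalities (11), and using (10), we obtain
$$\sum_{g,\ell}f_{ji}(g,\ell)\ \ge\ n(Q_j-Q_i)+r\,d_{ji}+\big(J-r-n(n-1)r\big)(\lambda_{ij}+\lambda_{ji}).$$
The last coefficient equals $K-n^2r=r$, which proves the proposition. ∎

### 4.4 Fairness in Every Outcome

The mechanism lets each item follow the allocation of a uniformly random market. We correlate these choices by the following lemma, which is proved in Appendix C.

**Lemma 5.** *Let $\mathcal F$ be a finite family of functions $\bar O\times N\to[-1,1]$, of which at most $n$ are nonzero at any given pair. There is a random map $\omega:\bar O\to N$ such that each $\omega(g)$ is uniform on $N$ and every realization satisfies*
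$$\Big|\sum_g f\big(g,\omega(g)\big)-\frac1n\sum_{g,\ell}f(g,\ell)\Big|\le2n\qquad\text{for all }f\in\mathcal F.$$
*For rational data, $\omega$ can be sampled in expected polynomial time.*

*Proof of Theorem 2.* For each agent $j$, place the following functions in $\mathcal F$:

- the function $f_{ji}/(d_{ji}+\lambda_{ij})$ for each $i\ne j$, omitted if the denominator is zero, in which case $f_{ji}$ vanishes identically;
- the function that equals $(v_j(g)-\beta(g,\ell))/3$ on $S_j$ and zero elsewhere.

These functions take values in $[-1,1]$ and are supported on $S_j$, so Lemma 5 applies. Draw $\omega$ and output
$$A_j=\{g:(g,\omega(g))\in S_j\},\qquad p_j=4K+Q_j-\sum_{g\in A_j}\big(v_j(g)-\beta(g,\omega(g))\big).$$
Since the sets $S_j$ partition $\bar O\times N$, every item is allocated exactly once.

*Incentives.* The marginals are $x$, and (10) gives $\mathbb E\,p_j=4K+s_j$. By Proposition 1, the mechanism is strategy-proof and maximal in distributional range.

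*Subsidy.* Lemma 5 gives $|p_j-\mathbb E\,p_j|\le6n\le4r$. As $|s_j|\le4L$ and $L+r=K$, we obtain
$$0\le p_j\le8K=16n^2(n^2+1)\le20n^4 .$$

*Fairness.* Bonuses are nonnegative, so $v_i(A_i)+p_i\ge4K+Q_i$. On the other hand, for $j\ne i$,
$$
\begin{aligned}
v_i(A_j)+p_j&=4K+Q_j-\sum_{g\in A_j}\big(v_j(g)-v_i(g)-\beta(g,\omega(g))\big)\\
&\le4K+Q_j-\sum_g f_{ji}\big(g,\omega(g)\big)\\
&\le4K+Q_j-\frac1n\sum_{g,\ell}f_{ji}(g,\ell)+2n(d_{ji}+\lambda_{ij})\\
&\le4K+Q_i .
\end{aligned}
$$
The third line uses Lemma 5, and the last uses Proposition 2 with $r/n=2n$. Thus every realized outcome is envy-free.

*Computation.* The construction evaluates $W$ at polynomially many quota vectors, and each evaluation is a transportation problem on $m+nK$ items. The values $\psi$ are found by shortest-path computations, and the items $g^\ell_j(t)$ by checking (9). Lemma 5 then supplies the sample. ∎

### 4.5 Efficiency of the Quota Mechanism

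Summing the envy constraints over all pairs cancels the subsidies. It shows that every realized allocation has welfare at least $\frac1n\sum_i v_i(O)$, the expected welfare of equal division.

When $m\le L$, any allocation of $O$ can be padded with dummies to meet the quotas of any market. Every $Y^\ell$ then gives each item to an agent who values it most, and so does the mechanism. For larger $m$, the quotas can bind, and the mechanism gives up welfare in return for the bound on subsidies.

## 5 Conclusion

We have shown that, with additive valuations, the subsidy needed for a strategy-proof and envy-free allocation of all items can be bounded in terms of the number of agents alone. For mechanisms that are maximal in distributional range, the best bound that holds for all $m$ lies between $\Omega(\sqrt n)$ and $O(n^4)$.

The exact exponent remains open. Our lower bound does not cover mechanisms outside this class, so a constant subsidy may still be possible there. Our construction also relies on agents being risk neutral, and it gives no new bound for deterministic or universally truthful mechanisms.

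## Appendix A. Proof of Lemma 1

Take $k$ types of goods with $\lfloor n/2\rfloor$ copies each, and let all other goods be worthless. Agent $i$ values type $s$ at $H_{is}$, where the $H_{is}$ are independent and uniform on $\{0,1\}$. Put $\theta=\lfloor n/2\rfloor/n\in[1/3,1/2]$. If a bundle contains $z_s$ goods of type $s$, its value to $i$ differs from $u_i(O)/n$ by
$$G_i(z)=\sum_{s=1}^kH_{is}(z_s-\theta).$$

Fix $z\in\mathbb Z_{\ge0}^k$. Writing $H_{is}=(1+\sigma_s)/2$ with independent uniform signs $\sigma_s$ expresses $G_i(z)$ as a constant plus a weighted sum of signs. Since $|z_s-\theta|\ge1/3$ for all $s$, we have $\mathbb E\,G_i(z)^2\ge k/36$. Expanding the fourth power gives $\mathbb E\,G_i(z)^4\le3(\mathbb E\,G_i(z)^2)^2$. The Paley–Zygmund inequality, applied to $G_i(z)^2$, now yields
$$\Pr\Big[|G_i(z)|\ge\frac{\sqrt k}{12}\Big]\ge\Big(\frac34\Big)^2\cdot\frac13=\frac3{16}.$$
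These events are independent across agents. By Hoeffding's inequality, the probability that fewer than $n/8$ of them occur is at most $e^{-n/128}$.

There are $\binom{2k}{k}\le4^k$ vectors $z$ with $\sum_s z_s\le k$, and $4^ke^{-n/128}<1$. We can therefore fix $H$ so that, for each such $z$, at least $n/8$ agents have $|G_i(z)|\ge\sqrt k/12$.

There are at most $kn/2$ goods of the $k$ types, so in any allocation at least $n/2$ bundles contain at most $k$ of them. These bundles contribute at least $\frac n2\cdot\frac n8\cdot\frac{\sqrt k}{12}$ to the sum in the lemma. ∎

## Appendix B. Proof of Lemma 2

Given allocations $X$ and $X'$, form a directed multigraph on $N$. For each item with different holders, draw an arc from its holder in $X$ to its holder in $X'$. At agent $a$, out-degree minus in-degree equals $|X_a|-|X'_a|$. To *swap* a set of arcs is to interchange the holders of the corresponding items between $X$ and $X'$. This preserves the sum of the two welfares.

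*Monotonicity.* Let $a\ne j$ and $b_a\ge1$, where possibly $a=i$. Let $X$ be optimal for $b+2e_j-e_a$, and let $X'$ be optimal for $b+e_i$. The difference of these vectors is $2e_j-e_a-e_i$, so the multigraph contains a path from $j$ to $a$ or to $i$. In either case, swapping this path produces allocations with quotas $b+e_j$ and $b+e_j+e_i-e_a$, in some order. Hence
$$W(b+2e_j-e_a)+W(b+e_i)\le W(b+e_j)+W(b+e_j+e_i-e_a),$$
which says that $D_{ji}(b+e_j-e_a)\le D_{ji}(b)$. Applying this to $D_{ij}=-D_{ji}$ shows that moving a unit to $i$ cannot decrease $D_{ji}$. Moving a unit away from $i$ therefore cannot increase it.

*Nesting.* Among the allocations that are optimal for $b+e_j$, let $X'$ differ from $X$ on the fewest items. The multigraph has no directed cycle. Indeed, swapping a cycle preserves both quota vectors and the total welfare, so both allocations would remain optimal. The new $X'$ would then be closer to the original $X$.

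Every agent other than $j$ has in-degree at least her out-degree. If an arc entered $j$, we could follow arcs backward indefinitely and would find a cycle. Thus $X'_j\subseteq X_j$. For each of the $b_j+1$ items $g\in X'_j$, reassigning $g$ to $i$ shows that
$$W(b+e_i)\ge W(b+e_j)-v_j(g)+v_i(g),$$
as required.

*Nonnegativity.* In an allocation that is optimal for $b+e_\ell$, agent $\ell$ holds more than $m$ items, and hence a dummy. Reassigning it to $j$ gives $W(b+e_j)\ge W(b+e_\ell)$. ∎

## Appendix C. Proof of Lemma 5

We maintain a vector $y\in[0,1]^{\bar O\times N}$ with $\sum_\ell y(g,\ell)=1$ for every $g$, starting from $y\equiv1/n$. Let $F$ be the set of coordinates at which $y$ is not an integer. Call $f\in\mathcal F$ *active* if it is nonzero at more than $2n$ coordinates of $F$.

Suppose that $F$ is nonempty. At most $n$ functions are nonzero at each coordinate, so fewer than $|F|/2$ functions are active. An item with a coordinate in $F$ has at least two, so at most $|F|/2$ items have such coordinates. Consequently, there is a nonzero vector $z$ supported on $F$ such that $\sum_\ell z(g,\ell)=0$ for every item $g$, and $f\cdot z=0$ for every active $f$.

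Let $\alpha,\alpha'>0$ be the largest numbers for which $y+\alpha z$ and $y-\alpha'z$ remain in the unit cube. Move to the first point with probability $\alpha'/(\alpha+\alpha')$, and to the second otherwise. This step preserves the expectation of $y$ and makes at least one more coordinate integral. After at most $n|\bar O|$ steps, $y$ is the indicator of a map $\omega$, and each $\omega(g)$ is uniform on $N$.

The value $f\cdot y$ is constant while $f$ is active. Once $f$ is inactive, at most $2n$ coordinates in its support can still change, each by at most one in total. The final error is therefore at most $2n$. Each step solves one linear system and draws one rational coin, which gives the running time. ∎
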